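\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rough}[theorem]{Rough Classification}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm U}

\begin{document}

\title{Symplectic torus actions of cohomogeneity at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to equivariant symplectomorphism, the effective symplectic actions of a torus $T$ on compact connected symplectic manifolds $M$ with $\dim M-\dim T\le 3$. Nothing is assumed about orbits, stabilizers or periods. This covers all actions of $3$-tori on $6$-manifolds and all circle actions on $4$-manifolds, and it extends results of Pelayo, Duistermaat--Pelayo, Karshon and Henigman. The bound $3$ cannot be raised without classifying all closed symplectic $4$-manifolds.

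We also prove, in every dimension and cohomogeneity, that an action of complexity one on an aspherical manifold is determined by the homomorphism $\pi_1(T)\to\pi_1(M)$ and the class of the symplectic form.
\end{abstract}

\section{Introduction}

We extend Pelayo's classification \cite{P} of symplectic actions of $2$-tori on $4$-manifolds to all symplectic torus actions whose orbit space has dimension at most three. By a \emph{symplectic $T$-manifold} we mean a compact connected symplectic manifold $(M,\sigma)$ with an effective symplectic action of a torus $T$. An \emph{isomorphism} is a $T$-equivariant symplectomorphism. Here is one consequence of our results.

\begin{theorem}\label{sample}
Let $T$ be a $3$-torus and $(M,\sigma)$ a $6$-dimensional symplectic $T$-manifold. Suppose that the orbits are not isotropic and that no circle in $T$ acts in a Hamiltonian way. Then the action is locally free. Either $M$ is a flat $S^2$-bundle over a symplectic $4$-torus, or $M$ is aspherical and is determined up to isomorphism by the homomorphism $\pi_1(T)\to\pi_1(M)$ and the class $[\sigma]$.
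\end{theorem}

The restriction of $\sigma$ to the orbits is given by an antisymmetric form $\sigma^\ft$ on the Lie algebra $\ft$ of $T$. Let $\fl$ be its kernel and $k=\dim\fl$. We call $\dim M-\dim T$ the \emph{cohomogeneity} of the action, and the non-negative integer $\frac12(\dim M-\dim T-k)$ its \emph{complexity}. For isotropic orbits this is the usual complexity.

Complexity zero means that the principal orbits are coisotropic. Duistermaat and Pelayo \cite{DP} classified these actions, see also Benoist \cite{Be}. Pelayo \cite{P} classified the actions of complexity one with $k=0$. These two cases exhaust cohomogeneity at most two. In cohomogeneity three one more case appears, namely complexity one with $k=1$. There the line $\fl$ need not generate a closed subgroup, and the orbit space is foliated by surfaces which may be dense, so that not even a circle valued momentum map exists. For aspherical manifolds we overcome this for every $k$; see Theorem \ref{aspthm}.

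\begin{rough}
An aspherical symplectic $T$-manifold of complexity one and dimension $2n$ is determined by the group $\Pi=\pi_1(M)$, its central subgroup $\Lambda=\pi_1(T)$, and the class $w=[\sigma]\in H^2(\Pi;\R)$. Such a triple occurs if and only if $\Pi$ is torsion free, $w^n\ne0$, and the period homomorphism $\Pi/\Lambda\to\fl^*$ of $w$ is fibered. For $k=1$ the last condition is read off from a Thurston norm ball.
\end{rough}

Our main result is the following. Its precise form is Theorem \ref{main}.

\begin{rough}
A symplectic $T$-manifold of cohomogeneity at most three is of exactly one of five kinds.
\begin{itemize}
\item[1)] Its principal orbits are coisotropic, as in \cite{DP}.
\item[2)] Its orbits are symplectic of codimension two, as in \cite{P}.
\item[3)] It has complexity one and $\fl$ generates a Hamiltonian circle. It is classified by $\sigma^\ft$, a genus, a piecewise affine function, a graph labelled by elements of $T$, and a holonomy invariant.
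\item[4)] It is a flat $S^2$-bundle over a symplectic torus of dimension $\dim T+1$. It is classified by that torus, the area of the sphere, and a deformation class of homomorphisms to $\SO(3)$.
\item[5)] It is aspherical of complexity one with $k=1$. It is classified by $(\Pi,\Lambda,w)$.
\end{itemize}
In the cases 3), 4), 5) we determine which values of the invariants occur.
\end{rough}

In every higher cohomogeneity, all finitely presented groups occur as $\pi_1(M/T)$; see Remark \ref{sharp}.

Section 2 collects the basic tools. Section 3 proves a rigidity theorem for foliations by surfaces which are defined by closed one-forms, on orbifolds and in any codimension. It is this theorem that allows arbitrary periods. Sections 4, 5 and 6 treat the cases 5), 3) and 4), and Section 7 assembles the classification.

The closest earlier work, besides \cite{P,DP}, concerns circle actions on $4$-manifolds. Karshon \cite{Ka} classified the Hamiltonian ones, and our graphs generalize hers. Karshon and Tolman \cite{KT} classified tall Hamiltonian spaces of complexity one. Godinho, Mwakyoma-Oliveira and Sepe \cite{GMS} treated $4$-orbifolds with isolated cyclic singularities. Henigman \cite{Hen} classified non-Hamiltonian circle actions on $4$-manifolds whose group of periods is discrete, and posed the problem in general. For free circle actions on $4$-manifolds, Hajduk and Walczak \cite{HW} deduced from the theorem of Laudenbach and Blank \cite{LB} that cohomologous invariant symplectic forms are isotopic. They noted that the locally free case would need an orbifold version of that theorem. Section 3 supplies such a version, with a diffeomorphism in place of an isotopy. The classes of invariant symplectic forms for circle actions on $4$-manifolds without fixed points were determined by Friedl and Vidussi \cite{FV} and Bowden \cite{Bo}; Proposition \ref{aspex} extends their existence results. Henigman and Karshon \cite{HK} studied the topology of symplectic $T^{n-1}$-actions on $2n$-manifolds. Leafwise uniformization is the subject of Candel's paper \cite{Ca}, and Meigniez and Nozawa \cite{MN} use ideal boundaries of leaves to prove rigidity of Lie foliations with leaves of dimension at least three.

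\section{The orbit space}

We write $T=\ft/\Lambda$, and $i_X$ for contraction with the vector field $X_M$ of $X\in\ft$. A form is \emph{basic} if it is invariant and killed by every $i_X$. Basic forms compute $H^*(M/T;\R)$ \cite{Ko}.

\subsection{A flat connection in the symplectic directions}\label{flat}

Let $\omega$ be an invariant closed $2$-form on a connected $T$-manifold. The forms $i_X\omega$ are closed and invariant, so $\omega^\ft(X,Y)=\omega(X_M,Y_M)$ is constant, cf.\ \cite[Lem.~2.1]{DP}. Let $\fl=\ker\omega^\ft$, and fix a complement $\fs$ to $\fl$. Define an $\fl^*$-valued one-form $\alpha$ and an $\fs$-valued one-form $A$ by
\[
\langle\alpha,X\rangle=-i_X\omega\quad(X\in\fl),\qquad
\omega^\ft(Y,A(\cdot))=i_Y\omega\quad(Y\in\fs).
\]
Then $\alpha$ is closed and basic. The form $A$ is closed, and it is an \emph{$\fs$-connection}: it is invariant, $A(Y_M)=Y$ for $Y\in\fs$, and $A(X_M)=0$ for $X\in\fl$. For $\fl=0$ it is the flat connection of \cite{P}. Write
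\begin{equation}\label{split}
\omega=\omega^\ft(A\,\cdot,A\,\cdot)+\omega_0 .
\end{equation}
The form $\omega_0$ is closed and invariant, with $i_Y\omega_0=0$ for $Y\in\fs$ and $i_X\omega_0=i_X\omega$ for $X\in\fl$. The form $\omega$ is symplectic if and only if the kernel of $\omega_0$ consists of the $Y_M$, $Y\in\fs$.

If $f\colon M\to\fs$ is invariant, the \emph{gauge transformation} $x\mapsto\exp(f(x))\cdot x$ is equivariantly isotopic to the identity. It fixes all basic forms and pulls $A$ back to $A+df$.

Now let $\omega=\sigma$ be symplectic. The Lie algebra of every stabilizer lies in $\fl$. At a point $x$ with finite stabilizer, $\alpha_x$ is onto and $\sigma_0$ induces a symplectic form on $\ker\alpha_x/\ft\cdot x$, the \emph{reduced form}. The stabilizer acts faithfully on this space. In complexity one this space is a plane, so the stabilizer is a cyclic group of rotations.

\subsection{Forms with the same $\alpha$}

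The following convexity argument is used in special cases in \cite{KT,HW,Hen}.

\begin{lemma}\label{moser}
Let $\sigma,\sigma'$ be cohomologous invariant symplectic forms of complexity one on a compact connected $T$-manifold $M$, with $\alpha=\alpha'$. Suppose that the action is locally free or that $k=1$. Then an equivariant diffeomorphism isotopic to the identity pulls $\sigma'$ back to $\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma'-\sigma=d\beta$ with $\beta$ invariant. Then $i_Z(\sigma'-\sigma)=-d(i_Z\beta)$ for $Z\in\ft$. So the two forms on $\ft$ agree, and $A'-A$ is the differential of an invariant function. After a gauge transformation $A'=A$, and then $\sigma'-\sigma$ is basic. By the equivariant Moser theorem it suffices to show that $\sigma_{(s)}=(1-s)\sigma+s\sigma'$ is nondegenerate for $0\le s\le1$.

Fix $x$ and put $O=\ft\cdot x$. The contractions of $\sigma_{(s)}$ with $O$ do not depend on $s$, so neither does $W=O^\perp/(O\cap O^\perp)$. The Pfaffian of $\sigma_{(s)}$ at $x$ is a fixed nonzero multiple of its Pfaffian on $W$. Cohomologous symplectic forms orient $M$ alike, so $\sigma$ and $\sigma'$ orient $W$ alike. If the stabilizer is finite, then $\dim W=2$ and we are done.

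Otherwise $\fl=\R X$, $X_M(x)=0$ and $\dim W=4$. Then $X$ acts on $W$ by a semisimple operator $B\ne0$. The form $\sigma_{(s)}(B\,\cdot,\cdot)$ is the derivative of $i_X\sigma_{(s)}$ at $x$, so it does not depend on $s$. Hence $W=\operatorname{im}B\oplus\ker B$ is an orthogonal sum for every $s$, and the forms agree on $\operatorname{im}B$. As $\dim\ker B\le2$, the orientations again give the result.
\end{proof}

\subsection{Seifert $T$-manifolds}

A \emph{Seifert $T$-manifold} is a closed connected manifold $Y$ with an effective locally free action of $T$ whose orbit space $\Sigma$ is an oriented $2$-orbifold. The \emph{label} of an orbit with stabilizer of order $o$ is the element $c$ of the stabilizer which rotates the normal plane by $2\pi/o$. The \emph{Euler number} is $e(Y)=\int_\Sigma d\theta\in\ft$, where $\theta$ is any connection form. If $q\in\ft$ and $\exp q$ has finite order $o$, let $S_q\subset T\times\R/\Z$ be the circle generated by the primitive vector $(oq,o)\in\Lambda\times\Z$. The next lemma is standard.

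\begin{lemma}\label{seifert}
Let $Y,Y'$ be Seifert $T$-manifolds. All maps below preserve the orientations of the orbit spaces.
\begin{itemize}
\item[a)] The product of the labels of $Y$ is $\exp e(Y)$. If $e(Y)=e(Y')$, then every label preserving diffeomorphism $\Sigma\to\Sigma'$ lifts to an equivariant diffeomorphism.
\item[b)] Let $\iota_j,\iota'_j$ be two finite families of disjoint equivariant embeddings of tubes $T\times_{\Z_{o_j}}D^2$ in $Y$ and $Y'$. Let $\Psi\colon Y\to Y'$ be an equivariant diffeomorphism which matches the cores of $\iota_j$ and $\iota'_j$ whenever $o_j>1$. Then $\Psi$ is equivariantly isotopic to a diffeomorphism which equals $\iota'_j\iota_j^{-1}$ near every core.
\end{itemize}
\end{lemma}

\begin{proof}
a) Remove small discs around the cone points and around one more point, and trivialize $Y$ over the rest. Over the $j$th disc, $Y$ is obtained from $T\times\R/\Z\times[0,\delta)$ by collapsing a circle $S_{q_j}$ over $0$, and $\exp q_j$ is the label. Let $\varphi\in\R/\Z$ be the polar angle. Subtracting a cutoff multiple of $q_j\,d\varphi$ from the trivial connection gives a smooth connection, and shows that $e(Y)=\sum q_j$. A change of trivialization adds to the $q_j$ arbitrary elements of $\Lambda$ with sum zero. So we can arrange that $q_j=q_j'$, and then the lifts over the discs and over their complement fit together.

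b) Isotopies of $\Sigma$ lift by means of a connection, so we can match the free cores too. Now use uniqueness of equivariant tubular neighborhoods \cite[Ch.~VI]{Br}. The orientation preserving automorphisms of the vector bundle $T\times_{\Z_o}\C$ form a connected group, because the centralizer of $\Z_o$ in $\mathrm{GL}^+(2,\R)$ is connected.
\end{proof}

Suppose that the complexity is one, $\fl=\R X$ and $\langle\alpha,X\rangle=d\mu$, where $\mu$ is proper with connected levels. The regular levels $Y_t$ are Seifert $T$-manifolds. Let $a(t)$ be the area of $\Sigma_t=Y_t/T$ for the reduced form. Over an interval of regular values choose a connection $\theta_\fl X+A$. Then $\sigma_0-d(\mu\theta_\fl)$ is closed and basic, and $dA=0$. This gives the Duistermaat--Heckman formula
\begin{equation}\label{DH}
\dot a(t)\,X=e(Y_t).
\end{equation}
In particular $a$ is affine on the interval.

\section{Families of planes}

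\subsection{Rigidity statement}\label{transport}

\begin{definition}
Let $\Gamma$ be a discrete group, $V$ a Euclidean space of dimension $k$, and $p\colon\Gamma\to V$ a homomorphism. A \emph{$(\Gamma,p)$-family} is a manifold $E$ with an effective, proper, cocompact, orientation preserving action of $\Gamma$, and a submersion $D\colon E\to V$ such that $D(\gamma x)=D(x)+p(\gamma)$ and all fibers $L_v=D^{-1}(v)$ are diffeomorphic to $\R^2$. We call $p$ \emph{fibered} if such a family exists.
\end{definition}

\begin{theorem}\label{rigid}
For any two $(\Gamma,p)$-families $E,E'$ there is a $\Gamma$-equivariant diffeomorphism $F\colon E\to E'$ with $D'\circ F=D$.
\end{theorem}

The proof occupies this section. Fix invariant Riemannian metrics, and write $d$ for the intrinsic distance in a fiber. Fix a \emph{cutoff}, that is, a smooth compactly supported $\chi\ge0$ on $E$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$. We say that a map is \emph{fiberwise $C^1$} if it and its derivative along the fibers are continuous on $E$.

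Let $\tau\colon L_v\to L_{v'}$ be the transport, orthogonal to the fibers, over the segment from $v$ to $v'$. It commutes with $\Gamma$. By cocompactness it is defined everywhere, moves points by at most $C|v-v'|$, and is $e^{C|v-v'|}$-bi-Lipschitz. In particular $E\cong L_0\times V$. These facts hold for any equivariant submersion $D$, whatever its fibers.

\begin{lemma}\label{smooth}
It suffices to find an equivariant fiberwise $C^1$ map $F\colon E\to E'$ over $V$ whose derivative along the fibers is everywhere invertible.
\end{lemma}

\begin{proof}
By convolution, approximate $F$ near the support of $\chi$, in the fiberwise $C^1$ sense, by a smooth map $F_1$ over $V$. Let $F_2(x)$ be the Riemannian center of mass in $L'_{D(x)}$ of the points $\gamma F_1(\gamma^{-1}x)$ with weights $\chi(\gamma^{-1}x)$. These points are close to $F(x)$. So $F_2$ is smooth, equivariant and fiberwise $C^1$-close to $F$. It is proper, because both actions are proper and cocompact. On each fiber it is therefore a covering of a plane by a plane, hence a diffeomorphism.
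\end{proof}

\subsection{Coarse comparison of the fibers}

\begin{lemma}\label{coarse}
There is a map $h\colon E\to E'$ over $V$ whose restrictions $L_v\to L'_v$ are quasi-isometries with uniform constants, such that $d(h\gamma x,\gamma hx)$ is bounded, and $d(h\tau x,\tau hx)$ is bounded when $|v-v'|$ is.
\end{lemma}

\begin{proof}
Both spaces are quasi-isometric to $\Gamma$ by orbit maps. This gives a coarsely equivariant quasi-isometry $E\to E'$ which changes $D$ by a bounded amount. Composing with $\tau$ we get a map $h$ over $V$, and likewise a coarse inverse over $V$. For each $R$, the pairs of points in a common fiber at distance at most $R$ in $E$ form a compact set modulo $\Gamma$. So $d$ is bounded on such pairs, and the same holds in $E'$. All the assertions follow, since the fibers are length spaces.
\end{proof}

\begin{lemma}\label{dich}
Either all fibers of $E$ and $E'$ are conformally discs, or all of them are uniformly quasi-isometric to the Euclidean plane.
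\end{lemma}

\begin{proof}
We use Tischler's argument \cite{Ti}. The group $\Gamma$ is finitely generated, so there is a homomorphism $p_1$ close to $p$ whose image is a lattice. The map
\[
D_1(x)=D(x)+\textstyle\sum_\gamma\chi(\gamma^{-1}x)\,(p_1-p)(\gamma)
\]
is a $p_1$-equivariant submersion, and its fibers are planes because $E$ is contractible. The group $N=\ker p_1$ acts properly and cocompactly on each of them. It acts effectively, since an isometry which fixes a fiber pointwise and preserves $D_1$ is the identity. So $N$ is an orientation preserving Fuchsian or crystallographic group, and $\Gamma/N\cong\Z^k$.

If $N$ is Fuchsian, then $[N,N]\subset\ker p$ contains a nonabelian free group. This group acts faithfully and conformally on each $L_v$ and $L'_v$. As $\operatorname{Aut}(\C)$ is solvable, these fibers are discs.

Let $N$ be crystallographic. If $p(N)=0$, then $p$ maps $\Gamma/N$ isomorphically onto a lattice. So $N$ acts cocompactly on the fibers, which gives the second alternative. If $p(N)\ne0$, then $N\cong\Z^2$. The group $\Gamma$ acts on $N$ with determinant one and fixes a nonzero linear form, so it acts unipotently. Hence $\Gamma$ is torsion free and nilpotent, and is a lattice in a simply connected nilpotent Lie group $\mathcal N$ of dimension $k+2$. The extension $\mathcal N\to V$ of $p$ makes $\mathcal N$ a $(\Gamma,p)$-family. Its fibers are flat planes for a left invariant metric. Apply Lemma \ref{coarse} to $\mathcal N$ and each of $E,E'$.
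\end{proof}

In the second case the fibers have bounded geometry and quadratic area growth, so they are conformally $\C$. Let $\mathcal U$ be the unit disc or $\C$ accordingly, and choose a conformal map $u_0\colon L_0\to\mathcal U$. Let $u_v\colon L_v\to\mathcal U$ be the conformal map for which $u_v\tau u_0^{-1}$ is a normalized quasiconformal map. Its Beltrami coefficient depends continuously on $v$, in $L^\infty$ and in $C^\infty_{\rm loc}$. By continuous dependence for the Beltrami equation \cite{AB,ES}, $u_v\tau u_0^{-1}$ depends continuously on $v$ in $C^\infty_{\rm loc}$, and in the first case also uniformly on the closed disc. Define $u'_v$ in the same way.

\subsection{Hyperbolic fibers}

Suppose that $\mathcal U$ is the disc. The Poincar\'e metrics of the fibers are continuous on $E$ and $\Gamma$-invariant, so they are uniformly comparable with the given metrics. Hence $u'_vhu_v^{-1}$ is a quasi-isometry of the hyperbolic plane, and it induces a homeomorphism $\phi_v$ of the circle. Quasi-isometries at bounded distance have the same boundary map. So, by Lemma \ref{coarse}, the $\phi_v$ commute with $\Gamma$, and
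\[
\phi_v=(u'_v\tau u_0'^{-1})\circ\phi_0\circ(u_v\tau u_0^{-1})^{-1}
\]
depends continuously on $v$. Reversing the orientation of $E'$ if necessary, we may assume that the $\phi_v$ preserve orientation.

Douady and Earle \cite{DE} extend each such homeomorphism to a diffeomorphism of the open disc. The extension commutes with composition by M\"obius maps on either side, and it is continuous from the uniform topology to the $C^\infty_{\rm loc}$ topology. The extensions of the $\phi_v$ therefore form a map $F$ as in Lemma \ref{smooth}.

\subsection{Euclidean fibers}

Suppose that $\mathcal U=\C$. There is no boundary map now. Instead we show that $h$ is nearly affine at large scales, and we average it.

\begin{lemma}\label{qs}
The maps $u_v\colon(L_v,d)\to\C$ are quasisymmetric, uniformly in $v$.
\end{lemma}

\begin{proof}
The fibers are connected and uniformly doubling. A weakly quasisymmetric embedding of such a space in $\C$ is quasisymmetric, quantitatively \cite[Th.~10.19]{Hei}. So let $d(x,y)\le d(x,z)=r$, and put $s_1=|u_v(z)-u_v(x)|$ and $s_2=|u_v(y)-u_v(x)|$. We must bound $s_2/s_1$. This ratio is $\Gamma$-invariant, so for bounded $r$ the bound follows from cocompactness.

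Let $r$ be large and $s_1<s<s_2$. The curve $C_s=\{|u_v-u_v(x)|=s\}$ encloses $x$ and $z$, and meets the closed ball $B(x,r)$. Since $L_v$ is quasi-isometric to $\R^2$, a point at distance more than $C\delta+C$ from a set of diameter $\delta$ can be joined to infinity outside that set. Hence $\operatorname{diam}C_s\ge\epsilon r$ for a uniform $\epsilon\in(0,1)$, and $C_s\cap B(x,2r)$ has length at least $\epsilon r$. Apply the Cauchy--Schwarz inequality on $C_s$ and integrate over $s$. This gives
\[
(\epsilon r)^2\log(s_2/s_1)\le2\pi\operatorname{Area}B(x,2r)\le Cr^2.\qedhere
\]
\end{proof}

The maps $u_v,u'_v$ give the fibers $\Gamma$-invariant complex affine structures. Fix $x'_0\in E'$ and replace $h$ by the affine combination $h(x)=\sum_\gamma\chi(\gamma^{-1}x)\,\tau(\gamma x'_0)$, where $\tau$ is the transport to $L'_{D(x)}$. This map is continuous and equivariant. So it is at bounded distance from the old one, and Lemma \ref{coarse} holds for it.

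For $R>0$ and $x\in L_v$, let $\varrho(x)$ be the radius for which the disc $\{|u_v-u_v(x)|<\varrho(x)\}$ has Riemannian area $R$. By the implicit function theorem $\varrho$ is fiberwise $C^1$. It is $1$-Lipschitz in the coordinate $u_v$, since none of these discs properly contains another. Let $\psi$ be a smooth radial function of integral one supported in the unit disc. With $\phi=u'_vhu_v^{-1}$, define $F_R$ in the coordinates $u_v,u'_v$ by
\begin{equation}\label{avg}
F_R(z)=\int_\C\varrho(z)^{-2}\,\psi\Big(\frac{\zeta-z}{\varrho(z)}\Big)\,\phi(\zeta)\,d^2\zeta .
\end{equation}
This does not depend on the choice of conformal coordinates. So $F_R$ is equivariant and fiberwise $C^1$. The next lemma completes the proof of Theorem \ref{rigid}.

\begin{lemma}
For large $R$ the fiberwise derivative of $F_R$ is everywhere invertible.
\end{lemma}

\begin{proof}
Suppose that it is singular at $x_i$ for $R=R_i\to\infty$. Choose a conformal coordinate $u_i$ on the fiber of $x_i$ in which $x_i=0$ and $\varrho(x_i)=1$. Put $y_i=u_i^{-1}(1)$ and $r_i=d(x_i,y_i)$. By Lemma \ref{qs} the unit disc lies in $B(x_i,Cr_i)$, so $r_i\to\infty$. Choose a conformal coordinate $u'_i$ in which $h(x_i)=0$ and $h(y_i)=1$, and put $\phi_i=u'_ihu_i^{-1}$.

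Divide both metrics by $r_i$. Then the additive constant of $h$ tends to zero, and $u_i^{-1}$, $u'_i$ are normalized and uniformly quasisymmetric. By the Arzel\`a--Ascoli theorem a subsequence of the $\phi_i$ converges locally uniformly to a quasisymmetric embedding $\phi_\infty\colon\C\to\C$ fixing $0$ and $1$. It is proper and open, hence a homeomorphism. We claim that it is $\R$-linear.

\emph{Step 1.} For each $\epsilon\in(0,1]$ there is $C_\epsilon$ with this property: if $x,y\in L_v$, then $d(\tau\gamma x,y)\le C_\epsilon$ for some $\gamma$ with $|p(\gamma)|\le\epsilon$. Here $\tau$ is the transport back to $L_v$. Indeed, choose $\gamma_1,\gamma_2$ such that $\gamma_1^{-1}x$ and $\gamma_2^{-1}y$ lie in the support of $\chi$. Then $p(\gamma_2\gamma_1^{-1})$ lies in a fixed bounded subset of $p(\Gamma)$. That subset has a finite $\epsilon$-net $\{p(\delta_j)\}$, and we take $\gamma=\gamma_2\delta_j^{-1}\gamma_1^{-1}$ for a suitable $j$.

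\emph{Step 2.} The group $\mathcal G$ of all $G\in\operatorname{Aut}(\C)$ with $\phi_\infty G\phi_\infty^{-1}\in\operatorname{Aut}(\C)$ is transitive on $\C$. To see this, fix $b\in\C$ and $\epsilon$, and apply Step 1 to $x_i$ and $u_i^{-1}(b)$. We obtain $\gamma_i$, and $\tau\gamma_i$ is an $e^{C\epsilon}$-bi-Lipschitz self-map of the fiber, both in $E$ and in $E'$. Let $G_i,G'_i$ be these two maps in the coordinates $u_i,u'_i$. They are $e^{2C\epsilon}$-quasiconformal. By Lemma \ref{qs}, $G_i(0)\to b$, and for large $i$ the number $|G_i(1)-G_i(0)|$ lies between positive constants which do not depend on $\epsilon$. By Lemmas \ref{coarse} and \ref{qs}, $G'_i\phi_i-\phi_iG_i\to0$ locally uniformly. Passing to a subsequence we find a limit $G$ with $G(0)=b$ such that $G$ and $\phi_\infty G\phi_\infty^{-1}$ are $e^{2C\epsilon}$-quasiconformal. A further limit as $\epsilon\to0$ is an element of $\mathcal G$ which sends $0$ to $b$.

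\emph{Step 3.} The group $\mathcal G$ contains all translations. This is clear if it consists of translations. Otherwise it contains an element with multiplier $m\ne1$. By transitivity it contains one with multiplier $m$ and any given fixed point, and the quotients of these are all the translations. The conjugate of a nontrivial translation by $\phi_\infty$ is an automorphism of $\C$ without fixed points, hence a translation. Thus $\phi_\infty(z+b)=\phi_\infty(z)+\phi_\infty(b)$, which proves the claim.

Differentiating \eqref{avg} gives $dF_{R_i}(0)=\int K_i\phi_i$. The kernels $K_i$ are supported in the unit disc, and they are uniformly bounded because $|d\varrho|\le1$. Formula \eqref{avg} reproduces $\R$-linear maps, so $\int K_i\phi_\infty=d\phi_\infty$. Hence $dF_{R_i}(0)$ tends to an invertible map, a contradiction.
\end{proof}

\section{Classification: aspherical case}

In this section $(M,\sigma)$ is an aspherical symplectic $T$-manifold of complexity one, and $k$ is arbitrary. By Conner and Raymond \cite{CR}, an effective torus action on a closed aspherical manifold has finite stabilizers, and the orbit map embeds $\Lambda$ as a central subgroup of $\Pi=\pi_1(M)$.

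\subsection{Uniqueness}

\begin{definition}
The \emph{list of ingredients of $(M,\sigma,T)$} consists of the group $\Pi$, the inclusion $\Lambda\subset\Pi$, and the class $w=[\sigma]\in H^2(\Pi;\R)$. An \emph{equivalence} of lists is a group isomorphism which is the identity on $\Lambda$ and matches the classes.
\end{definition}

For any such triple and $\gamma\in\Pi$, $\lambda\in\Lambda$, let $w(\gamma,\lambda)$ be the value of $w$ on the torus defined by the commuting pair $(\gamma,\lambda)$. This is additive in each variable and extends to $\Pi\times\ft$. Its restriction to $\Lambda\times\ft$ determines an antisymmetric form on $\ft$, with kernel $\fl$. Its restriction to $\Pi\times\fl$ determines the \emph{period homomorphism}
\[
p_w\colon\Gamma=\Pi/\Lambda\to V=\fl^*.
\]
If $w$ is represented by an invariant closed form $\omega$, then the form on $\ft$ is $\omega^\ft$, and $p_w(\gamma)=\int_\gamma\alpha$.

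\begin{lemma}\label{family}
Let $\widetilde M$ be the universal cover of $M$. Then $\widetilde M\to E=\widetilde M/\ft$ is a principal $\ft$-bundle, and $E$ with a primitive $D$ of $\alpha$ is a $(\Gamma,p_w)$-family.
\end{lemma}

\begin{proof}
If $Z\in\ft$ fixes a point of $\widetilde M$, then a positive multiple of $Z$ lies in $\Lambda$. That multiple is a deck transformation with a fixed point, so $Z=0$. Thus $T$ acts freely on $\widetilde M/\Lambda$, and $E$ is a contractible manifold of dimension $k+2$. The action of $\Gamma$ is proper and cocompact, and it is effective because $M$ has free orbits. By \S\ref{flat}, $D$ is a submersion whose fibers are invariantly oriented by the reduced form. By \S\ref{transport} they are contractible, so they are planes.
\end{proof}

\begin{prop}\label{aspun}
Every equivalence between the lists of two such manifolds $M,M'$ is induced by an isomorphism.
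\end{prop}

\begin{proof}
Identify the lists. Theorem \ref{rigid} gives a $\Gamma$-equivariant diffeomorphism $E\to E'$ over $V$. Its $\ft$-equivariant lifts $\widetilde M\to\widetilde M'$ are the sections of a bundle of affine spaces over $E$. The group $\Pi$ acts on this bundle by conjugation, and $\Lambda$ acts trivially. Averaging a section over $\Gamma$ with a cutoff gives a $\Pi$-equivariant lift. It descends to a $T$-equivariant diffeomorphism $M\to M'$ which induces the given equivalence. This map pulls $[\sigma']$ back to $[\sigma]$ and $\alpha'$ back to $\alpha$. Apply Lemma \ref{moser}.
\end{proof}

\subsection{Existence}

\begin{definition}\label{asplist}
An \emph{aspherical list of ingredients for $T$} consists of a torsion free group $\Pi$ containing $\Lambda$ as a central subgroup, and a class $w\in H^2(\Pi;\R)$, such that $p_w$ is fibered and $w^n\ne0$, where $2n=\dim T+\dim\fl+2$.
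\end{definition}

\begin{remark}\label{thurston}
For $\dim\fl=1$ the first condition is classical. By the proof of Lemma \ref{dich} it says the following. The group $\Gamma$ is the orbifold fundamental group of a mapping torus $Q$ of an orientation preserving diffeomorphism of a closed connected oriented $2$-orbifold with infinite fundamental group, and $p_w\in H^1(Q;\R)$ is represented by a closed one-form without zeros. Let $Q^\circ$ be the exterior of the singular circles of $Q$. A class has such a representative if and only if its restriction to $Q^\circ$ lies in the open cone over a fibered face of the Thurston norm ball; see \cite{Th} and \cite[Lem.~1 and its proof]{Bo}. When the norm vanishes, this means that the class is nonzero.
\end{remark}

\begin{prop}\label{aspex}
Every aspherical list for $T$ is the list of an aspherical symplectic $T$-manifold of complexity one.
\end{prop}

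\begin{proof}
Let $E$ be a $(\Gamma,p_w)$-family and $Q=E/\Gamma$. Since $\Gamma$ acts properly, the cocycle of the extension $\Pi$ is a coboundary in $C^\infty(E,\ft)$. So the action of $\Gamma$ lifts to an action of $\Pi$ on $\ft\times E$ which commutes with $\ft$ and extends the translations by $\Lambda$; this is the Seifert construction \cite{LR}. The action is proper, and free because $\Pi$ is torsion free. The quotient $M$ is a closed aspherical $2n$-manifold with an effective action of $T$. The form $dD$ descends to a closed basic form $\alpha$ on $M$.

Let $\omega$ be an invariant closed form in the class $w$, with flat $\fs$-connection $A$. Choose an $\fl$-valued form $\theta$ such that $\theta+A$ is a connection. By the definition of $p_w$ there is an invariant $f\colon M\to V$ with $-i_X\omega=\langle\alpha+df,X\rangle$ for $X\in\fl$. After subtracting $d\langle f,\theta\rangle$ from $\omega$ we have
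\[
\omega=\omega^\ft(A\,\cdot,A\,\cdot)+\langle\alpha\wedge\theta\rangle+\nu,
\qquad d\nu=\langle\alpha\wedge d\theta\rangle,
\]
with $\nu$ basic. We regard basic forms as $\Gamma$-invariant forms on $E$. Let $\Omega$ denote the volume form of $V$ and its pullback to $E$. Then $\omega^n$ is a nonzero constant times the product of $\Omega\wedge\nu$ with the components of $\theta+A$. So $\omega$ is symplectic if $\nu$ is positive on the fibers of $E$. Since $w^n\ne0$, we may orient the fibers so that $\int_Q\Omega\wedge\nu>0$. It remains to find a basic one-form $\beta$ such that $\nu+d\beta$ is positive on the fibers.

Suppose that there is none. We apply the Hahn--Banach theorem, as in Sullivan \cite{Su}, to the space of continuous invariant fiberwise $2$-forms. We get a functional $m$ which is positive on positive forms, vanishes on every $d\beta$, and has $m(\nu)\le0$. For a compactly supported smooth fiberwise $2$-form $\eta$, the number $m(\sum_\gamma\gamma^*\eta)$ depends only on the function $v\mapsto\int_{L_v}\eta$. This follows from the Poincar\'e lemma with compact supports and parameters. It is therefore the integral of that function against a nonzero positive measure $m_V$ on $V$, which is invariant under $p_w(\Gamma)$. In particular
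\[
m(\nu)=\int_Vg\,dm_V,\qquad g(v)=\int_{L_v}\chi\nu .
\]
The group $p_w(\Gamma)$ contains a lattice, so $m_V$ has a Fourier series. Its constant term is positive, and it involves only characters $\epsilon(v)=e^{\sqrt{-1}\,\xi(v)}$ which are trivial on $p_w(\Gamma)$. For these, $\int_Vg\epsilon\,\Omega=\int_Q\epsilon\,\Omega\wedge\nu$.

Let $\xi\ne0$, and choose $b\in V$ with $\xi(b)=1$. Then $d(\epsilon\,i_b\Omega)=\sqrt{-1}\,\epsilon\,\Omega$, and $i_b\Omega\wedge d\nu=\pm\Omega\wedge\langle b,d\theta\rangle$. Two applications of Stokes' theorem give, up to factors of modulus one,
\[
\int_Q\epsilon\,\Omega\wedge\nu
=\int_Q\epsilon\,\Omega\wedge\langle b,d\theta\rangle
=\int_Qd\big(\epsilon\,i_b\Omega\wedge\langle b,d\theta\rangle\big)=0 .
\]
As $g$ is smooth with compact support, we may integrate the Fourier series term by term. So $m(\nu)$ is a positive multiple of $\int_Q\Omega\wedge\nu>0$, a contradiction.
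\end{proof}

\subsection{Classification theorem}

The fundamental group of an aspherical manifold is torsion free. So Lemma \ref{family} and Propositions \ref{aspun} and \ref{aspex} give:

\begin{theorem}\label{aspthm}
The list of ingredients defines a bijection from the isomorphism classes of aspherical symplectic $T$-manifolds of complexity one to the equivalence classes of aspherical lists for $T$.
\end{theorem}

\section{Classification: Hamiltonian case}

In this section the complexity is one, $k=1$, and the action is not locally free. Then $\fl$ is the Lie algebra of a stabilizer, so it generates a circle $S$. For each form $\sigma^\ft$ with such a kernel we fix, once and for all, a generator $X$ of $\fl\cap\Lambda$ and a subtorus $T_\fs$ with $T=S\times T_\fs$. We take its Lie algebra for $\fs$.

\subsection{Local models}\label{local}

Let $X_M(x)=0$, and let $H$ be the stabilizer of $x$. The local leaf of $\ker A$ through $x$ is an $H$-invariant symplectic slice of dimension four. By the equivariant Darboux theorem, a neighborhood of the orbit is modelled on $T\times_H\C^2$, where $H$ is embedded in $\U(1)^2$ and $\sigma_0$ is standard on $\C^2$. In the model $-i_X\sigma=d\mu$, with
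\[
\mu=\pi(m_1|z_1|^2+m_2|z_2|^2),\qquad\gcd(m_1,m_2)=1.
\]
If $m_2=0$, then $H=\U(1)\times\Z_o$, the first factor is $S$, and $\mu$ has a local extremum along a submanifold of codimension two. The case $m_1=0$ is symmetric.

Let $m_1m_2\neq0$. The group $H$ is the kernel of a character $z_1^{o_1}z_2^{\pm o_2}$ with $o_1,o_2>0$, where the sign is that of $-m_1m_2$. With $d=\gcd(o_1,o_2)$ we have $|m_1|=o_2/d$ and $|m_2|=o_1/d$. The action is free off the axes. The orbits on the $z_2$-axis have label $c_1=(e^{2\pi i/o_1},1)$, and those on the $z_1$-axis have label $c_2=(1,e^{2\pi i/o_2})$. The group $H/S$ is cyclic of order $d$, generated by $c_1$. So the model is determined by $c_1,c_2\in T$ and the signs of $m_1,m_2$.

\begin{definition}
Let $c,c'\in T$ have finite orders $o,o'$, and put $\kappa=1/\operatorname{lcm}(o,o')$. The pair $(c,c')$ is \emph{admissible, of weight $\kappa$}, if $cc'=\exp(\kappa X)$ and the image of $c$ in $T/S$ has order $\gcd(o,o')$.
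\end{definition}

The formulas above show that $(c_1,c_2)$ is admissible at a minimum, $(c_1^{-1},c_2^{-1})$ at a maximum, and $(c_1,c_2^{-1})$ at a \emph{saddle}, where $m_1>0>m_2$.

Every admissible pair occurs. For a saddle, choose $q_1,q_2\in\ft$ with $\exp q_i=c_i$ and $q_1-q_2=\kappa X$, and consider the homomorphism
\begin{equation}\label{j}
\U(1)^2=(\R/\Z)^2\to T\times\R/\Z,\qquad(s_1,s_2)\mapsto s_1(o_1q_1,o_1)+s_2(o_2q_2,o_2).
\end{equation}
The preimage of $T$ is $H=\{z_1^{o_1}z_2^{o_2}=1\}$. The identity component of $H$ maps isomorphically to $S$, and the component group embeds in $T/S$ by admissibility. So \eqref{j} is injective, and it embeds $H$ in $T$ as required. Conjugating one coordinate gives the two extremal models.

We need the areas of the reduced spaces in these models. Put $y=\pi|z_1|^2/o_1$ and $\varphi=\frac1{2\pi}\arg(z_1^{o_1}z_2^{\pm o_2})$. The reduced form is $dy\wedge d\varphi$. At level $t$ the range of $y$ is $y\ge\max(0,\kappa t)$ for a saddle, and $0\le y\le\kappa|t|$ for an extremum. Hence each saddle lowers the slope of the area function $a$ by its weight. Near an extremal orbit the reduced spaces are spheres of area $\kappa|t|$.

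The next proof is McDuff's argument \cite{Mc} for circle actions on $4$-manifolds; compare \cite{HK}.

\begin{lemma}\label{ham}
The circle $S$ acts in a Hamiltonian way.
\end{lemma}

\begin{proof}
Suppose that $i_X\sigma$ is not exact. Replace $\sigma$ by a nearby invariant symplectic form with rational class. The kernel on $\ft$ is still $\R X$, since $X_M$ has a zero. The form $i_X\sigma$ is still not exact, and its periods are now discrete. On the associated infinite cyclic cover $T$ acts, and $S$ has a proper momentum map $\mu$ onto $\R$. The levels of a proper momentum map are connected \cite{LMTW}. So $\mu$ has no local extremum, and all its critical orbits are saddles. The function $a$ is then concave and periodic, but its slope drops somewhere. This is impossible.
\end{proof}

From now on $-i_X\sigma=d\mu$ and $\mu(M)=[0,\ell]$. The levels of $\mu$ are connected, and its critical orbits over $(0,\ell)$ are saddles. Near an extremal submanifold of codimension two we identify $M$ with a Hermitian line bundle, on which $S$ acts by scalars and $\mu$ is a constant plus or minus the squared norm. We choose an invariant metric for which the gradient of $\mu$ is radial there, and is the Euclidean gradient in the other models.

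\begin{lemma}\label{product}
Let $t$ be a regular value. Then $M/T$ is homeomorphic to $\Sigma_t\times[0,\ell]$, where an end is collapsed to a point if that extremum is a single orbit. The restriction $H^i(M/T;\R)\to H^i(\Sigma_t;\R)$ is bijective for $i=1$ and injective for $i=2$.
\end{lemma}

\begin{proof}
At a saddle, $(\mu,z_1^{o_1}z_2^{o_2})$ is a homeomorphism $\C^2/H\to\R\times\C$, and its second component is constant on gradient lines. So the gradient flow trivializes $M/T$ over $(0,\ell)$. The ends are given by the models. If an end is collapsed, then $\Sigma_t$ is a sphere, and $M/T$ is a ball or a $3$-sphere.
\end{proof}

\subsection{List of ingredients}

\begin{definition}\label{hamlist}
A \emph{Hamiltonian list of ingredients for $T$} consists of the following.
\begin{itemize}
\item[i)] An antisymmetric form $\sigma^\ft$ whose kernel is a line spanned by an element of $\Lambda$.
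\item[ii)] An integer $g\ge0$, a number $\ell>0$, and a continuous function $a$ on $[0,\ell]$ which is positive on $(0,\ell)$.
\item[iii)] A finite graph, up to isomorphism. Each vertex has a height in $(0,\ell)$. Each edge runs upward, from a vertex or from height $0$, to a vertex or to height $\ell$. It is labelled by an element of finite order of $T\setminus\{1\}$. At each vertex at most one edge arrives and at most one leaves. Their labels are called $c_-$ and $c_+$, a missing edge having label $1$.
\item[iv)] An element of $(T/K)^{2g}/\mathrm{Sp}(2g,\Z)$, where $K$ is generated by $S$ and the labels.
\end{itemize}
These are subject to three conditions.
\begin{itemize}
\item[a)] At each vertex $(c_-,c_+^{-1})$ is admissible. The function $a$ is piecewise affine, and its slope drops at $t\in(0,\ell)$ by the sum of the weights of the vertices of height $t$. If there are none, then $\exp(\dot a(t)X)$ is the product of the labels of the edges over $t$.
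\item[b)] If $a$ is positive at an end of $[0,\ell]$, then the label of each edge reaching that end generates a group which meets $S$ trivially.
\item[c)] If $a$ vanishes at an end, then $g=0$ and at most two edges reach that end. Let $c_1,c_2$ be their labels, completed by $1$. Then $(c_1,c_2)$ at $0$, or $(c_1^{-1},c_2^{-1})$ at $\ell$, is admissible, and its weight is $|\dot a|$ near that end.
\end{itemize}
\end{definition}

The \emph{list of ingredients of $(M,\sigma,T)$} is defined as follows. The number $g$ is the genus of $\Sigma_t$, and $a(t)$ is its area. The vertices are the saddles. The orbits with finite nontrivial stabilizer form arcs in $M/T$ on which $\mu$ is monotone, and these are the edges. Conditions a), b), c) hold by \S\ref{local}, \eqref{DH} and Lemma \ref{seifert}.

For iv), take $t>0$ below all vertices. The form $A$ is a flat connection on $Y_t/S\to\Sigma_t$, with holonomy $\rho\colon\pi_1^{\rm orb}(\Sigma_t)\to T/S$. The holonomy around a cone point is its label modulo $S$, up to a universal sign. So modulo $K$, $\rho$ factors through the first homology of the underlying surface. Its values on a symplectic basis give iv). They do not depend on $t$, because $A$ is closed.

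\subsection{Uniqueness}

\begin{prop}\label{hamun}
Two such manifolds $M,M'$ are isomorphic if and only if they have the same list of ingredients.
\end{prop}

\begin{proof}
An isomorphism preserves all the ingredients. Conversely, identify the two lists, and take $t>0$ below all vertices.

\emph{Step 1: one level.} Every element of $\mathrm{Sp}(2g,\Z)$ is induced by a diffeomorphism \cite{FM}. So there is an orientation preserving diffeomorphism $f\colon\Sigma_t\to\Sigma'_t$ which matches the edges, and for which $\rho'f_*=\rho$ modulo $K$. The quotient of these two homomorphisms is a homomorphism from the first homology of the underlying surface to $K/S$.

At each vertex $c_-\equiv c_+$ modulo $S$, so $K/S$ is generated by the labels $c_j$ at level $t$. Pushing the $j$th cone point around a loop $\delta$ multiplies the holonomy of a loop $\gamma$ by $c_j^{\pm\delta\cdot\gamma}$; this device is from \cite[Sec.~4]{P}. The intersection form is unimodular, so we can arrange that $\rho'f_*=\rho$.

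By \eqref{DH} and Lemma \ref{seifert}, $f$ lifts to $\Psi\colon Y_t\to Y'_t$. The closed basic form $\Psi^*A'-A$ has periods in $\Lambda\cap\fs$. After multiplying $\Psi$ by a map $\Sigma_t\to T_\fs$ we have $\Psi^*A'=A$ on $Y_t$.

\emph{Step 2: extension to $M$.} We extend $\Psi$ to an equivariant diffeomorphism with $\mu'\Psi=\mu$, by the usual method of Morse theory. The gradient flows extend it over any interval of regular values. Within such an interval we may also change $\Psi$ by an equivariant isotopy, which we run as the level varies.

Let $t_0$ be the height of a vertex, and suppose that $\Psi$ is defined and matches the edges at level $t_0-\epsilon$. Each saddle at height $t_0$ has one descending orbit $\{z_1=0\}$ in that level. By Lemma \ref{seifert} b) we may assume that, near these orbits, $\Psi$ is the identity of the common local model. Off the axes $\{z_1z_2=0\}$, extend $\Psi$ to level $t_0+\epsilon$ by the flows. Since $z_1^{o_1}z_2^{o_2}$ is constant on flow lines, the extension is the identity of the model near the axes. So it extends smoothly over them, and it matches the edges at level $t_0+\epsilon$.

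Near an end where $a>0$, the levels are the circle bundles of a Hermitian line bundle. An equivariant diffeomorphism of circle bundles extends linearly, and this is its extension by the flow.

Near an end where $a=0$, we may regard $\Psi$ as a diffeomorphism of $T\times_HS^3$. It suffices to make it the identity by an isotopy. By Lemma \ref{seifert} b) we may assume that it is the identity near the two orbits on the axes. The torus $G=(T\times\U(1)^2)/H$ acts, and the complement of these orbits is the product of $G$ and an interval. It is a trivial $T$-bundle over an annulus. Relative to the ends, its equivariant diffeomorphisms are classified up to isotopy by a number of Dehn twists and an element of $\Lambda$. So $\Psi$ is isotopic to $x\mapsto\gamma(|z_1|^2)\cdot x$ for a loop $\gamma\colon[0,1]\to G$. Every smooth path in $G$ defines such a diffeomorphism, and contracting $\gamma$ as a path gives the isotopy.

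\emph{Step 3: the forms.} The form $\Psi^*A'-A$ is closed and basic on $M$, and it vanishes on $Y_t$. By Lemma \ref{product} it is exact, so a gauge transformation removes it. Then $\Psi^*\sigma'-\sigma$ is closed and basic, with integral zero over $\Sigma_t$. It is exact by Lemma \ref{product}, and Lemma \ref{moser} applies.
\end{proof}

\subsection{Existence}

\begin{prop}\label{hamex}
Every Hamiltonian list for $T$ is the list of a symplectic $T$-manifold as in this section.
\end{prop}

\begin{proof}
We first build $M$ with $\mu$ and $\sigma_0$, and then choose $A$. For $q\in\ft$ let $\bar q$ be the coefficient of $X$ in $\ft=\R X\oplus\fs$. Let $\vartheta\colon T\to S=\R/\Z$ be the projection.

\emph{Step 1: pieces.} We construct a piece over a small interval $J$ around each $t_0\in[0,\ell]$. If $a(t_0)=0$, we take the extremal model given by c).

Let $a(t_0)>0$, and number the edges and vertices over $t_0$ by $j=1,\dots,m$. For an edge choose $q_j^-=q_j^+$ whose exponential is the label. For a vertex of weight $\kappa$ choose $q_j^\pm$ with $\exp q_j^\pm=c_\pm$ and $q_j^--q_j^+=\kappa X$. By a) there is $q_0^-=q_0^+\in\Lambda$ such that $\sum_{j\ge0}q_j^\pm=\dot a(t_0\pm)X$; at an end only one side is meant. Put $f_j(t)=\max_\pm\,\bar q_j^\pm(t_0-t)$. Then $a(t)=a(t_0)-\sum f_j(t)$ near $t_0$.

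Let $\Sigma$ be a closed surface of genus $g$ with an area form $\nu$ of area $a(t_0)$. Give $J\times T\times\Sigma$ the form $\sigma_0=dt\wedge d\vartheta+\nu$ and the function $\mu=t$. Choose $m+1$ disjoint discs in $\Sigma$ with polar coordinates $0\le y<\delta$, $\varphi\in\R/\Z$, in which $\nu=dy\wedge d\varphi$. Take $J$ so small that $|f_j|<\delta/2$. Over the $j$th disc, replace the part $y\le\delta/2$ by
\[
(T\times\R/\Z)\times\{(t,y)\mid t\in J,\ f_j(t)\le y\le\delta/2\},
\]
with the form $dt\wedge d\vartheta+dy\wedge d\varphi$. Along $y=f_j(t)$, collapse $S_{q_j^-}$ for $t\le t_0$ and $S_{q_j^+}$ for $t\ge t_0$.

These circles have as momentum maps positive multiples of $y+\bar q_j^\pm(t-t_0)$, so this is a symplectic cut \cite{Le}. At a corner the result is the saddle model, because \eqref{j} is injective. So we obtain a smooth $T$-manifold, to which $\sigma_0$ extends with kernel $\fs$. It has the prescribed saddles, labels and areas, and its regular levels have Euler number $\dot a(t)X$. If $t_0$ is an end, then $S$ acts freely on the level $t_0$ by b), and we cut once more at that level.

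\emph{Step 2: gluing.} Cover $[0,\ell]$ by a finite chain of these intervals, shrunk so that the overlaps are disjoint and contain no end and no height of a vertex. Over an overlap $I$, the two pieces are products of $I$ with Seifert $T$-manifolds having the same genus, labels and Euler number. Identify them by Lemma \ref{seifert} a), matching the edges. The two forms differ by a closed basic form with integral zero over $\Sigma_t$, hence by $d\beta$ with $\beta$ basic. Interpolate by $\sigma_0+d(\chi(t)\beta)$, where $\chi$ increases from $0$ to $1$. The reduced forms are convex combinations of the two given ones, so the kernel is still $\fs$. We obtain a compact connected $T$-manifold $M$, to which the proof of Lemma \ref{product} applies.

\emph{Step 3: the connection.} All stabilizers have Lie algebra in $\fl$. So $\fs$-connections exist on tubes, and by a partition of unity there is one, $A$, on $M$. The form $dA$ is basic. Its integral over $\Sigma_t$ is the $\fs$-component of the Euler number, which is zero. By Lemma \ref{product} we can make $A$ closed by adding a basic form. We can still add any class in $H^1(M/T;\fs)=H^1(\Sigma_t;\fs)$. As $\fs\to T/K$ is onto, this realizes any ingredient iv). Now define $\sigma$ by \eqref{split}.
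\end{proof}

\section{Classification: sphere bundles}

\begin{definition}\label{sphlist}
A \emph{spherical list of ingredients for $T$} consists of
\begin{itemize}
\item[i)] a free abelian group $\Pi\supset\Lambda$ of rank $\dim T+1$;
\item[ii)] a nondegenerate antisymmetric form $w$ on $\Pi_\R=\Pi\otimes\R$;
\item[iii)] a number $b>0$;
\item[iv)] a path component of the space of homomorphisms $r\colon\Pi/\Lambda\to\SO(3)$ which are injective on the torsion subgroup.
\end{itemize}
Two lists are \emph{equivalent} if they correspond under a group isomorphism which is the identity on $\Lambda$.
\end{definition}

The \emph{model} of such a list is $(S^2\times\Pi_\R)/\Pi$, where $\Pi$ acts by $r$ and by translations. Its form is $b\nu+w$, where $\nu$ is the round area form of area one. The translations by $\ft\subset\Pi_\R$ induce a locally free action of $T$. It is effective, because $(\Pi\cap\ft)/\Lambda$ is the torsion subgroup of $\Pi/\Lambda$. As $\ft$ is a hyperplane, $k=1$ and the complexity is one. Along a path of homomorphisms $r$ the models form a smooth family in which the class of the form is constant. By Moser's theorem the isomorphism class of the model depends only on the list.

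\begin{prop}\label{sphere}
Let $(M,\sigma)$ be a locally free symplectic $T$-manifold of complexity one with $k=1$ which is not aspherical. Then it is isomorphic to the model of a spherical list, and this list is unique up to equivalence.
\end{prop}

\begin{proof}
Let $\Gamma$ be the fundamental group of the orbifold $Q=M/T$, and $p\colon\Gamma\to\fl^*\cong\R$ the period homomorphism of $\alpha$. The flow of a vector field on which $\alpha$ equals $1$ identifies the universal cover of $Q$ with $L\times\R$, where $L$ is a simply connected oriented $2$-orbifold. If $L$ were noncompact it would be a plane, since bad $2$-orbifolds are compact \cite[Th.~2.3]{Sc}. Then $T\times\R^3$ would cover $M$, and $M$ would be aspherical.

So $L$ is compact. Hence $p(\Gamma)$ is discrete, $N=\ker p$ is finite, and $Q$ fibers over a circle with fiber $\Sigma=L/N$. The area of the fibers is affine and periodic, so their Euler number vanishes by \eqref{DH}. Since $H^1(\Sigma;\R)=0$, the restriction $H^2(Q;\R)\to H^2(\Sigma;\R)$ is injective. Therefore $M\to Q$ has a flat connection. Its leaves are manifolds covering $Q$, so $L=S^2$ and we may take $N\subset\SO(3)$.

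The sphere $\Sigma$ has at most three cone points, so its monodromy is isotopic to an isometry. Thus
\[
M=(S^2\times\R\times T)/\Gamma,\qquad\alpha=dt,
\]
where $\Gamma$ acts through homomorphisms $r\colon\Gamma\to\SO(3)$, $p$, and $\rho\colon\Gamma\to T$. Every element of $N$ fixes a point of $S^2\times\R$, and $\Gamma$ acts freely on the product. So $\rho$ is injective on $N$. Hence the group $\Pi=\{(\gamma,Z)\in\Gamma\times\ft\mid\rho(\gamma)=\exp Z\}$ embeds as a lattice in $\R\times\ft$. We have $\Pi/\Lambda=\Gamma$, with torsion subgroup $N$, and $M=(S^2\times\Pi_\R)/\Pi$.

By the Leray--Hirsch theorem $[\sigma]=[b\nu+w]$ for a constant form $w$. The top power of this class is nonzero, so $b\ne0$ and $w$ is nondegenerate. Using the antipodal map we may assume that $b>0$. The one-form $\alpha$ of $b\nu+w$ is constant and cohomologous to $dt$, so it equals $dt$. By Lemma \ref{moser}, $M$ is isomorphic to the model.

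It remains to recover the list from the model. We have $\Pi=\pi_1(M)$ and $c_1(M)=2[\nu]$, so $[\sigma]$ determines $b$ and $w$. We also recover the action of $\Gamma\cong N\times\Z$ on $\widetilde M/\ft=S^2\times\R$, and with it the permutation action on the poles of $r(N)$ and the rotation angles at these poles. The group $N$ is a finite abelian subgroup of $\SO(3)$, and $r(\Z)$ centralizes it.
\begin{itemize}
\item If $N=1$, there is one component in iv).
\item If $N$ is cyclic of order greater than two, its centralizer is connected, and the rotation angles determine the component.
\item If $N=\Z_2$, there are two components, according to whether $\Gamma$ exchanges the poles.
\item If $N=\Z_2^2$, its embeddings are conjugate and it is its own centralizer. The component is then determined by $\ker r$, the subgroup fixing all six poles.\qedhere
\end{itemize}
\end{proof}

\section{The classification in cohomogeneity at most three}

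\subsection{Classification statement}

\begin{theorem}\label{main}
Let a torus $T$ act effectively and symplectically on a compact connected symplectic manifold $(M,\sigma)$, with $\dim M-\dim T\le3$. Then exactly one of the following holds.
\begin{itemize}
\item[1)] The principal orbits are coisotropic, and $M$ is classified by \cite[Th.~9.4, Th.~9.6]{DP}.
\item[2)] The orbits are symplectic of codimension two, and $M$ is classified by \cite{P}.
\item[3)] $M$ is isomorphic to the manifold built in Proposition \ref{hamex} from a Hamiltonian list (Definition \ref{hamlist}).
\item[4)] $M$ is isomorphic to the model of a spherical list (Definition \ref{sphlist}).
\item[5)] $M$ is isomorphic to the manifold built in Proposition \ref{aspex} from an aspherical list with $\dim\fl=1$ (Definition \ref{asplist} and Remark \ref{thurston}).
\end{itemize}
In the cases 3), 4), 5) every list occurs, and two manifolds are $T$-equivariantly symplectomorphic if and only if their lists agree up to equivalence.
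\end{theorem}

\subsection{Proof of Theorem \ref{main}}

The cohomogeneity is $k$ plus twice the complexity. So either the complexity is zero, which is case 1), or it is one and $k\le1$. The value $k=0$ is case 2). Let $k=1$. If the action is not locally free, Propositions \ref{hamun} and \ref{hamex} give case 3). If it is locally free and $M$ is not aspherical, Proposition \ref{sphere} gives case 4). If it is locally free and $M$ is aspherical, Theorem \ref{aspthm} gives case 5). These conditions exclude each other, and the manifolds built from each kind of list satisfy the corresponding one.\hfill$\Box$

\subsection{Corollaries}

\begin{cor}
The effective symplectic actions of a $3$-torus on compact connected symplectic $6$-manifolds are those of case 1) if $\sigma^\ft=0$, and those of the cases 3), 4), 5) otherwise.
\end{cor}

Indeed, a nonzero antisymmetric form on $\R^3$ has a one-dimensional kernel. Theorem \ref{sample} follows, since Lemma \ref{ham} excludes case 3) there.

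\begin{cor}
The effective non-Hamiltonian symplectic circle actions on compact connected symplectic $4$-manifolds are classified by the spherical and aspherical lists for $T=\R/\Z$, whatever their group of periods.
\end{cor}

This solves the problem posed in \cite{Hen} without the discreteness assumption made there. For $T=\R/\Z$, case 3) is Karshon's classification \cite{Ka}.

\begin{cor}
A symplectic $T$-manifold of complexity one which is homotopy equivalent to a torus is isomorphic to a torus with a constant symplectic form, on which $T$ acts by translations.
\end{cor}

\begin{proof}
Here $\Gamma$ is abelian, so the group $N$ in the proof of Lemma \ref{dich} is $\Z^2$, and $\Gamma$ is torsion free. Hence $T$ acts effectively on $(\Pi\otimes\R)/\Pi$. With the constant form in the class $w$, this manifold has the same list as $M$. Apply Theorem \ref{aspthm}.
\end{proof}

\begin{remark}\label{sharp}
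The range of Theorem \ref{main} cannot be enlarged without meeting problems of a different order. Let $B$ be any closed connected symplectic manifold. If $\dim T$ is even, let $T$ act by translations on $M=B\times T$. Then $M/T$ with its reduced form is $B$. So a classification in cohomogeneity four, or of $4$-tori acting on $8$-manifolds, contains the classification of all closed symplectic $4$-manifolds. If $T=S^1\times T_1$ has odd dimension, take $M=B\times S^2\times T_1$. By Gompf \cite{Go}, every finitely presented group is $\pi_1(B)$ for some $B$ of any given even dimension at least four. So every such group occurs as $\pi_1(M/T)$, for every $T$ and every cohomogeneity at least four which has the parity of $\dim T$.

Theorem \ref{aspthm} does go beyond cohomogeneity three. For $k\ge2$, however, we give no combinatorial description of the fibered homomorphisms, and we do not classify the actions of complexity one on manifolds which are not aspherical.
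\end{remark}

\end{document}
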